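\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\bigskip}
\newcommand{\js}{\mathrm{js}}
\newcommand{\wt}[1]{\|#1\|}
\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1.} \emph{#2}}

\begin{document}

\title{The size of joints at the Tur\'an threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $r\geq s\geq2$ and $n\geq r^{2}$, and let $G\neq T_r(n)$ be a graph of order $n$ with at least as many $s$-cliques as the Tur\'an graph $T_r(n)$. We prove that some edge of $G$ lies in more than $c(r-s+1)n^{r-1}/r^{r}$ cliques of order $r+1$, where $c>0$ is an absolute constant. Apart from the value of $c$, this is best possible for all $r$ and $s$. For $s=r$ we show that the best value of $c$ tends to $1-1/e$ as $r\to\infty$. This determines asymptotically the best constant in a theorem of Bollob\'as and Nikiforov.\medskip

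\textbf{Keywords:} \textit{joint; jointsize; number of cliques; Tur\'an graph; removal lemma}
\end{abstract}

\section*{Introduction}

Let $T_r(n)$ be the Tur\'an graph with $n$ vertices and $r$ classes, and let $k_s(G)$ count the $s$-cliques of a graph $G$. A family of $r$-cliques with a common edge is called an $r$-\emph{joint}, and $\js_r(G)$ is the largest number of cliques in an $r$-joint of $G$.

Our starting point is the following theorem of Bollob\'as and Nikiforov \cite{BN11}.\medskip

\emph{If $r\geq s\geq2$, $n>r^8$, and a graph $G\neq T_r(n)$ of order $n$ satisfies $k_s(G)\geq k_s(T_r(n))$, then}
\begin{equation}\label{old}
\js_{r+1}(G)>\frac{n^{r-1}}{(4r)^{r+6}}.
\end{equation}

(We quote the preprint; the journal version has denominator $r^{2r+12}$.) They asked for the largest number $c_{r,s}$ such that the right-hand side of \eqref{old} can be replaced by $(c_{r,s}+o(1))n^{r-1}$ as $n\to\infty$.

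For $s=2$ the question goes back to Erd\H{o}s \cite{Er62,Er69}. The value $c_{2,2}=1/6$ comes from the theorem on books of Edwards and of Khad\v{z}iivanov and Nikiforov \cite{KN79}. For general $r$, Erd\H{o}s \cite{Er69} obtained the coefficient $(10r)^{-6r}$, which Bollob\'as and Nikiforov \cite{BN08} raised to $r^{-r-5}$. Extending a result of Mubayi \cite{Mu12}, Conlon, Fox and Sudakov \cite{CFS} found the sharp coefficient $((r-1)/r^2)^{r-1}$ for $s=2$ under the additional assumption $k_{r+1}(G)=o(n^{r+1})$. Without such an assumption, we know of no improvement on \cite{BN08,BN11} for $r\geq3$.

In this paper we determine $c_{r,s}$ up to an absolute constant factor for all $r$ and $s$, and asymptotically for $s=r$.

\begin{theorem}\label{th1}
There is an absolute constant $c>0$ such that if $r\geq s\geq2$, $n\geq r^2$, and a graph $G\neq T_r(n)$ of order $n$ satisfies $k_s(G)\geq k_s(T_r(n))$, then
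\[
\js_{r+1}(G)>c\,(r-s+1)\frac{n^{r-1}}{r^{r}}.
\]
\end{theorem}

\begin{theorem}\label{th2}
For every $\varepsilon>0$ there is $r_0$ such that if $r\geq r_0$, $n\geq r^2$, and a graph $G\neq T_r(n)$ of order $n$ satisfies $k_r(G)\geq k_r(T_r(n))$, then
\[
\js_{r+1}(G)>\Big(1-\frac1e-\varepsilon\Big)\frac{n^{r-1}}{r^{r}}.
\]
\end{theorem}

We do not compute $c$ or $r_0$. We therefore add an explicit bound, which improves on both \cite{BN08} and \cite{BN11} for every $r$.

\begin{theorem}\label{th3}
If $r\geq s\geq2$, $n>r^8$, and a graph $G\neq T_r(n)$ of order $n$ satisfies $k_s(G)\geq k_s(T_r(n))$, then $\js_{r+1}(G)>n^{r-1}/(5r^{r+1})$.
\end{theorem}

Two examples show that Theorems \ref{th1} and \ref{th2} are tight. For $s<r$, define $a>0$ by $a^s=(r-s+1)/(r+1)$. Then $a<r/(r+1)$ and $\binom{r+1}{s}a^s=\binom rs$. Take a complete $(r+1)$-partite graph with classes slightly larger than $an/r$, and add isolated vertices. This gives $c_{r,s}\leq(a/r)^{r-1}<(r-s+1)r^{-r}$.

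For $s=r$, put $a=r/(r+1)$ and define $p\in(0,1)$ by $a^r(1+rp^{r-1})=1$. Single out one class of $T_{r+1}(n)$. Retain each edge meeting this class independently with probability slightly larger than $p$, and retain all other edges. With high probability the resulting graph has more than $(n/r)^r$ cliques of order $r$, while its largest $(r+1)$-joint has size about $(pan/r)^{r-1}$. Hence $r^rc_{r,r}\leq(1-a^r)/a$, a quantity that is less than $1$ and tends to $1-1/e$.

Since $c_{r,s}\geq c_{r,r}$ by Fact \ref{bol}(ii) below, we conclude that
\[
c\leq\frac{r^r\,c_{r,s}}{r-s+1}\leq 1
\qquad\text{and}\qquad
\min_{2\leq s\leq r}c_{r,s}=c_{r,r}=\frac{1-1/e+o(1)}{r^{r}}.
\]

\section*{Preliminary results}

We need three known results and four lemmas. The lemmas are proved in the next section. The first result is Zykov's theorem \cite{Zy49}.

\begin{fact}\label{zyk}
If $2\leq s\leq r\leq n$ and $G\neq T_r(n)$ is a $K_{r+1}$-free graph of order $n$, then $k_s(G)<k_s(T_r(n))$.
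\end{fact}

The second is due to Bollob\'as \cite{Bo76}. Part (ii) is the consequence used in \cite{BN11}; the proofs of Theorems \ref{th1} and \ref{th2} do not depend on it.

\begin{fact}\label{bol}
(i) If $2\leq s<t$ and $\lambda\geq0$, then the maximum of $k_s(G)-\lambda k_t(G)$ over graphs of order $n$ is attained by some Tur\'an graph $T_q(n)$.

(ii) If $2\leq s\leq r$, $n>r^8$, and $G$ is a graph of order $n$ with $k_s(G)\geq k_s(T_r(n))$, then $k_r(G)\geq k_r(T_r(n))$.
\end{fact}

The third is the removal lemma, which originates with Ruzsa and Szemer\'edi \cite{RS78}; see \cite{Fo11} for the general case. It was applied to joints in \cite{Mu12,CFS}.

\begin{fact}\label{rem}
For all $k\geq3$ and $\varepsilon>0$ there is $\delta>0$ such that every graph of order $N$ with at most $\delta N^k$ copies of $K_k$ can be made $K_k$-free by deleting at most $\varepsilon N^2$ edges.
\end{fact}

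It is convenient to rescale so that the classes of $T_r(n)$ have weight about $1$. Let $G$ have vertex set $V$ and order $n$, and put $h=r/n$. The \emph{weight} of a family $\mathcal F$ of $j$-sets of vertices is $\wt{\mathcal F}=h^j|\mathcal F|$. In particular, $\wt U=h|U|$ for $U\subseteq V$, and $\wt V=r$. Let $\Gamma(S)$ be the set of common neighbours of the vertices of $S$, and set
\[
d(S)=\wt{\Gamma(S)},\quad \kappa_j(U)=h^jk_j(G[U]),\quad \kappa_j=\kappa_j(V),\quad J=h^{r-1}\js_{r+1}(G).
\]
Every vertex is regarded as a non-neighbour of itself. Note that $\js_{r+1}(G)=cn^{r-1}/r^r$ means $J=c/r$. Every edge $uv$ satisfies $\kappa_{r-1}(\Gamma(uv))\leq J$, so double counting gives
\begin{equation}\label{basic}
\kappa_r(\Gamma(v))\leq J\qquad\text{and}\qquad\kappa_{r+1}(U)\leq\frac{J\wt U^2}{r(r+1)}.
\end{equation}
Asymptotic notation refers to a sequence of graphs along which $r$ and $s$ may vary. All estimates are uniform in the vertices, sets and indices involved.

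Our first lemma is a numerical form of Fact \ref{bol}(i).

\begin{lemma}\label{lin}
If $p\geq1$, $1\leq s\leq p+1$, $m>0$ and $\wt U\leq m$, then
\[
\kappa_s(U)\leq\binom ps\Big(\frac mp\Big)^s+\binom{p-1}{s-2}\Big(\frac{p+1}{m}\Big)^{p+1-s}\kappa_{p+1}(U).
\]
\end{lemma}

The next lemma is the main tool for Theorem \ref{th2}. For a clique $K$ and $v\in K$, let $Y_v(K)$ be the set of vertices whose only non-neighbour in $K$ is $v$, and put $b_v(K)=\wt{Y_v(K)}$. Let $Z(K)$ be the set of vertices with at least two non-neighbours in $K$. The quantity
\[
\Delta(K)=\wt{Z(K)}+\sum_{v\in K}\min\big\{(b_v(K)-1)^2,\ |b_v(K)-1|\big\}
\]
measures how far the graph, seen from $K$, is from a Tur\'an graph.

\begin{lemma}\label{greedy}
Let $p\geq3$. In a graph of total weight $N$, all of whose vertices have weight $h$, the $p$-cliques $K$ satisfy
\[
h^p\sum_K e^{\Delta(K)/4}\,p^{-2d(K)}\leq e^{N-p}.
\]
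\end{lemma}

This may be viewed as a stability counterpart of Nielsen's bound \cite{Ni02} on the number of maximal cliques of a given order. The use of a random order in its proof is in the spirit of Radhakrishnan \cite{Ra97}.

Now let $U_1,\dots,U_t$ be disjoint nonempty vertex sets, and choose $x_i\in U_i$ uniformly and independently. Let $P_I$ be the probability that $\{x_i:i\in I\}$ is a clique. Let $p_{ik}$ be the probability that $x_i$ and $x_k$ are non-adjacent, and put $p_i=\sum_{k\neq i}p_{ik}$. Part (i) below is the usual induction behind the local lemma of Erd\H{o}s and Lov\'asz \cite{EL75}.

\begin{lemma}\label{trans}
(i) If all $p_i\leq1/4$, then $P_{I+i}\geq(1-2p_i)P_I$ whenever $i\notin I$.

(ii) If $\sum_{k\neq i}|U_k\setminus\Gamma(v)|/|U_k|=o(1)$ for all $i$ and all $v\in U_i$, then
\[
P_{I+i}/P_I=1-(1+o(1))\sum_{k\in I}p_{ik}\qquad\text{whenever }i\notin I.
\]
\end{lemma}

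Lastly, we need estimates for the Tur\'an graph. Put
\[
A=\binom rs,\quad B=\binom{r-1}{s-1},\quad C=\binom{r-2}{s-2},\quad T(m)=h^sk_s(T_r(m)).
\]

\begin{lemma}\label{tur}
Let $r\geq s\geq2$, $n\geq r^2$ and $n\to\infty$. Then $T(n)=A+o(C)$. Moreover, $T(m)-T(m-1)=h(B+o(C))$ whenever $0\leq h(n-m)=o(1)$.
\end{lemma}

\section*{Proofs}

We prove the four lemmas first, and then the three theorems.\medskip

\begin{proof}[Proof of Lemma \ref{lin}]
The cases $s=1$ and $s=p+1$ are trivial, so let $2\leq s\leq p$. Set
\[
x_q=\binom qs\Big(\frac mq\Big)^s,\qquad y_q=\binom q{p+1}\Big(\frac mq\Big)^{p+1},\qquad\lambda=\frac{x_{p+1}-x_p}{y_{p+1}}.
\]
Apply Fact \ref{bol}(i) to larger and larger blow-ups of $G[U]$, padded with isolated vertices. In the limit we obtain $\kappa_s(U)-\lambda\kappa_{p+1}(U)\leq\sup_q(x_q-\lambda y_q)$.

We claim that this supremum is $x_p$. For $q\leq p$ we have $x_q\leq x_p$ and $y_q=0$. For $q\geq p$, put $u=1/q$. Up to constant factors, $x_q$ and $y_q$ equal $f$ and $fg$, where $f=\prod_{i=1}^{s-1}(1-iu)$ and $g=\prod_{i=s}^p(1-iu)$. On $[0,1/p]$, both $f$ and
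\[
\frac{(fg)'}{f'}=g+|g'|\Big(\sum_{i=1}^{s-1}\frac{i}{1-iu}\Big)^{-1}
\]
decrease with $u$. Thus $fg$ is a convex function of $f$, and the claim follows.

Finally,
\[
\frac{x_p}{x_{p+1}}\geq\Big(1-\frac s{p+1}\Big)\Big(1+\frac sp\Big)=1-\frac{s(s-1)}{p(p+1)},
\]
and so $\lambda\leq\binom{p-1}{s-2}((p+1)/m)^{p+1-s}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{greedy}]
Choose vertices one at a time, each uniformly among the common neighbours of the previous ones, for as long as possible. The first $p$ vertices form a given clique $K$ with probability $h^p\Psi(K)$, where
\[
\Psi(K)=\sum\prod_{i=0}^{p-1}\frac1{d(\{v_1,\dots,v_i\})}.
\]
Here the sum is over the orderings $v_1,\dots,v_p$ of $K$, and $d(\emptyset)=N$. Thus $h^p\sum_K\Psi(K)\leq1$.

Fix $K$. For $t\in(0,\infty)^K$, set
\[
f(t)=\sum_{v\in K}b_vt_v+h\sum_{z\in Z(K)}\ \min_{v\in K\setminus\Gamma(z)}t_v+d(K)\max_{v\in K}t_v.
\]
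If $t_{v_1}<\dots<t_{v_p}$ and we put $t_{v_0}=0$, then $f(t)=\sum_{i<p}d(\{v_1,\dots,v_i\})(t_{v_{i+1}}-t_{v_i})$. Hence $\Psi(K)=\int e^{-f(t)}\,dt$.

Let the $t_v$ be independent exponential variables with means $1+u_v$, where $u_v=\max\{(1-b_v)/2,-1/2\}$, and let $\varphi$ be their joint density. All the means are at most $3/2$. So a minimum of two or more $t_v$ has mean at most $3/4$, and $\max t_v$ has mean at most $\frac32(1+\log p)\leq1+2\log p$. Since $\sum b_v=N-\wt{Z(K)}-d(K)$, Jensen's inequality gives
\begin{align*}
\log\Psi(K)&\geq\mathbb E(-\log\varphi-f)\\
&\geq p-N+\tfrac14\wt{Z(K)}-2d(K)\log p+\sum_{v\in K}\big(\log(1+u_v)-b_vu_v\big).
\end{align*}
As $\log(1+u)\geq u-u^2$ for $|u|\leq1/2$, each term of the last sum is at least $\frac14\min\{(b_v-1)^2,|b_v-1|\}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{trans}]
By the union bound,
\begin{equation}\label{union}
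P_{I+i}\geq P_I-\sum_{k\in I}p_{ik}P_{I-k}.
\end{equation}
By induction on $|I|$ we have $P_{I-k}\leq2P_I$, and (i) follows.

In (ii), part (i) shows that deleting an index changes $P_I$ by a factor $1+o(1)$, so \eqref{union} gives the lower bound. For the upper bound, condition on $x_i=v$. Let $\mathcal C$ be the event defining $P_I$. For $k\in I$, let $\mathcal A_k$ be the event $x_k\notin\Gamma(v)$, and let $y_k$ be its probability. For every $w\in U_k$,
\[
\mathbb P(\mathcal C\mid x_k=w)\geq P_{I-k}-\sum_{l\in I-k}\frac{|U_l\setminus\Gamma(w)|}{|U_l|}P_{I-k-l}\geq(1-o(1))P_I.
\]
Also $\mathbb P(\mathcal C\cap\mathcal A_k\cap\mathcal A_l)\leq y_ky_lP_{I-k-l}$ for $k\neq l$. Since $\sum y_k=o(1)$, Bonferroni's inequality yields
\[
\mathbb P\Big(\mathcal C\cap\bigcup_{k\in I}\mathcal A_k\Big)\geq(1-o(1))P_I\sum_{k\in I}y_k.
\]
It remains to average over $v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{tur}]
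Consider a complete $p$-partite graph with class weights $1+x_i$, where $\sum x_i=o(1)$ and $\sum x_i^2=o(1)$. Its $j$-cliques have weight $\sum_k\binom{p-k}{j-k}e_k$, where the $e_k$ are the elementary symmetric functions of the $x_i$. Since $\prod(1+x_iz)\to1$ uniformly for complex $|z|\leq2$, Cauchy's estimate gives $\sum_{k\geq1}|e_k|=o(1)$.

Both $h$ and $rh^2$ are at most $n^{-1/2}$. So this applies to $T_r(n)$, with $j=s$ and $e_1=0$. It also applies to $T_r(m)$ with a largest class deleted, whose $(s-1)$-cliques have weight $(T(m)-T(m-1))/h$. In both cases, every nonzero $e_k$ with $k\geq1$ has coefficient at most $C$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th1}.}
Put $\ell=r-s+1$. If the theorem fails, there is a sequence of graphs satisfying its hypotheses with $J=o(\ell/r)$. Each of them contains $K_{r+1}$ by Fact \ref{zyk}, so $n\to\infty$. Write $D(v)=\kappa_{s-1}(\Gamma(v))$. The proof rests on three claims.

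\claim{1}{After passing to an induced subgraph and rescaling its weight to $r$, we may assume that $G$ contains $K_{r+1}$, that $J=o(\ell/r)$, that $\kappa_s\geq A-o(C)$, and that $D(v)\geq B-o(C)$ for all $v$.}

\claim{2}{The set $V$ splits into independent sets $V_1,\dots,V_t$, each of weight $1+o(1)$, such that the non-neighbours of any vertex outside its own class have weight $o(1)$.}

\claim{3}{There is $E\geq0$ with $tE=o(1)$ such that, for $1\leq j<t$,}
\[
\rho_j:=\frac{(j+1)\kappa_{j+1}}{\kappa_j}=(t-j)\Big(\frac rt-(1+o(1))jE\Big).
\]

Let us deduce the theorem. We have $t=(1+o(1))r$, and $m=t-r$ is positive because $G$ contains $K_{r+1}$. By Claim 3,
\[
\rho_j=r-j+j\Big(\frac mt-(1+o(1))(t-j)E\Big).
\]
If $tE\geq2m/\ell$, then $\rho_j\leq r-j-j/(2t)$ for all $j<s$, since $t-j\geq\ell$. In that case
\[
\kappa_s=\frac r{s!}\prod_{j=1}^{s-1}\rho_j\leq A\exp\Big(-\frac{s(s-1)}{4tr}\Big)\leq A-\Omega(C),
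\]
contrary to Claim 1. So $tE<2m/\ell$. As also $1-r/t\leq m/\ell$, the ratio $\rho_j/(t-j)$ is both $1-o(1)$ and at least $1-4m/\ell$. Therefore
\begin{align*}
\kappa_{r+1}&=\frac{\kappa_s}A\cdot\frac{\ell}{r+1}\binom{\ell+m-1}{\ell}\prod_{j=s}^r\frac{\rho_j}{t-j}\\
&\geq(1-o(1))\frac\ell{r+1}\binom{\ell+m-1}{\ell}\max\{e^{-5m},e^{-o(\ell)}\}.
\end{align*}
The binomial coefficient is at least $e^{5(m-1)}$ if $\ell\geq e^5(m-1)$, and at least $(1+e^{-5})^\ell$ otherwise. In either case $\kappa_{r+1}\geq(e^{-5}-o(1))\ell/(r+1)$. But \eqref{basic} gives $\kappa_{r+1}\leq J=o(\ell/r)$, a contradiction. It remains to prove the claims.\medskip

\begin{proof}[Proof of Claim 1]
Note that $\binom{r-1}{s-2}J=C(r-1)J/\ell=o(C)$. By Lemmas \ref{lin} and \ref{tur}, there is $\varepsilon\to0$ with $\varepsilon\geq h$ such that $T(n)\geq A-\varepsilon C$, and such that every set $U$ of weight $r-x$, $0\leq x\leq1$, satisfies
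\begin{equation}\label{sub}
\kappa_s(U)\leq A(1-x/r)^s+\varepsilon C\leq A-xB+x^2C/2+\varepsilon C.
\end{equation}
By Lemma \ref{tur}, we can choose $\eta\to0$ with $\eta>3\sqrt\varepsilon$ such that $T(n')-T(n'-1)\geq h(B-\eta C)$ whenever $0\leq h(n-n')\leq2\sqrt\varepsilon$.

Repeatedly delete a vertex with $D(v)<B-\eta C$ in the current graph. When weight $x$ has been deleted, the remaining set $U$ satisfies
\begin{equation}\label{left}
\kappa_s(U)\geq A-\varepsilon C-x(B-\eta C).
\end{equation}
If $x$ ever entered $[\sqrt\varepsilon,2\sqrt\varepsilon]$, then \eqref{sub} and \eqref{left} would give $\eta\leq x/2+2\varepsilon/x\leq3\sqrt\varepsilon$. So the process stops with $x<\sqrt\varepsilon$.

If anything was deleted, then $\kappa_s(U)>T(|U|)$. Hence in all cases $G[U]$ contains $K_{r+1}$, by Fact \ref{zyk}. Also $\kappa_s(U)\geq A(1-x/r)^s-o(C)$, by \eqref{left}. Multiplying $h$ by $(1-x/r)^{-1}$ now gives the claim.
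\end{proof}

\begin{proof}[Proof of Claim 2]
For $-1\leq y\leq1/2$, put $\omega=1-y/(r-1)$. Let $U\subseteq\Gamma(v)$ and $\wt U\leq r-1-y$. Then $\kappa_r(U)\leq J$ by \eqref{basic}. Since $\binom{r-2}{s-3}=C(s-2)/\ell$, Lemma \ref{lin} with $p=r-1$ gives
\begin{equation}\label{nbd}
\kappa_{s-1}(U)\leq B\omega^{s-1}+o(C),\qquad\kappa_s(U)\leq(A-B)\omega^s+o(C).
\end{equation}
For $y\geq0$ we have $B\omega^{s-1}\leq B-Cy/2$. Consequently,
\begin{equation}\label{big}
U\subseteq\Gamma(v)\ \text{ and }\ \kappa_{s-1}(U)\geq B-o(C)\quad\text{imply}\quad\wt U\geq r-1-o(1).
\end{equation}
Write $d(v)=r-1-y_v$. By \eqref{big}, $y_v\leq o(1)$. Counting the $s$-cliques $S$, we get
\begin{equation}\label{count}
h\sum_{w\notin\Gamma(v)}D(w)+\kappa_s(\Gamma(v))=\kappa_s+X(v),
\end{equation}
where $X(v)=h^s\sum_S\max\{|S\setminus\Gamma(v)|-1,0\}$.

Let $g(y)=(1+y)B\omega^{s-1}+(A-B)\omega^s$. Then $g(0)=A$ and $g'(y)=-C\omega^{s-2}yr/(r-1)$. So $g\leq A$, and $g(y)\leq A-Cy^2/2$ for $y\leq0$. For a vertex $v$ with $y_v$ least, \eqref{nbd} and \eqref{count} give $g(y_v)\geq A-o(C)$, whence $y_v\geq-o(1)$. Thus every vertex has $y_v=o(1)$, and so $D(v)=B+o(C)$. Using \eqref{nbd} and \eqref{count} again, we find for every $v$ that
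\[
X(v)\leq g(y_v)-A+o(C)\leq o(C).
\]
It follows that
\[
h\sum_{w\notin\Gamma(v)}\big(D(w)-\kappa_{s-1}(\Gamma(vw))\big)\leq2X(v)=o(C).
\]
So there is $\gamma\to0$ such that, for every $v$, all $w\notin\Gamma(v)$ outside a set of weight at most $\gamma$ satisfy $D(w)-\kappa_{s-1}(\Gamma(vw))\leq\gamma C$. Call the non-neighbours $w$ satisfying this inequality the \emph{mates} of $v$.

Write $v\sim v'$ if the common non-neighbours of $v$ and $v'$ have weight at least $1/2$. Such vertices have a common mate, so $\kappa_{s-1}(\Gamma(vv'))\geq B-o(C)$. By \eqref{big}, their neighbourhoods then differ by weight $o(1)$. Hence $\sim$ is an equivalence relation. By \eqref{big} again, the class of $v$ contains all mates of $v$. So it suffices to show that the classes are independent.

Suppose that $v\sim v'$ and that $vv'$ is an edge. Let $U=\Gamma(vv')$ have weight $r-1-y$, so that $y=o(1)$. We have $\kappa_{r-1}(U)\leq J$, which is already impossible if $r=2$. For $r\geq3$, put $b=\wt U/(r-2)$. Lemma \ref{lin} with $p=r-2$ gives $\kappa_j(U)\leq\binom{r-2}jb^j+o(C)$ for $j=s-1$ and $j=s$; if $j=r$, we use \eqref{basic} instead. Every vertex $w$ has $D(w)\leq\kappa_{s-1}(U)+o(C)$, and so
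\begin{align*}
\kappa_s&\leq\kappa_s(U)+(1+y)\kappa_{s-1}(U)+o(C)\\
&\leq\binom{r-2}sb^s+(1+y)\binom{r-2}{s-1}b^{s-1}+o(C).
\end{align*}
The main term is the $s$th elementary symmetric function of $r-1$ positive numbers with sum $r$. By Maclaurin's inequality, it is at most $\binom{r-1}s(r/(r-1))^s=g(-1)\leq A-C/2$. This contradicts Claim 1.
\end{proof}

\begin{proof}[Proof of Claim 3]
Put $a_i=\wt{V_i}$ and $a=r/t$. Let $F_I$ be the weight of the cliques meeting exactly the classes indexed by $I$. Lemma \ref{trans}(ii), applied to $V_1,\dots,V_t$, gives
\begin{equation}\label{ratio}
F_{I+i}/F_I=a_i-(1+o(1))\sum_{k\in I}p_{ik}=1+o(1).
\end{equation}
Choose a $j$-set $I$ with probability $F_I/\kappa_j$. Let $q_i=\mathbb P(i\notin I)$ and $q_{ik}=\mathbb P(i\notin I,\ k\in I)$. By \eqref{ratio},
\[
\rho_j=\sum_ia_iq_i-(1+o(1))\sum_{i\neq k}p_{ik}q_{ik}.
\]
Transposing two indices changes each $F_I$ by a factor $1+o(1)$, so the $q_{ik}$ are asymptotically equal. Their sum is $j(t-j)$. Hence $q_{ik}=(1+o(1))q$, where $q=j(t-j)/(t(t-1))$.

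Summing over the $(j-1)$-sets $I'$ that avoid $i$ and $k$, we obtain
\[
q_k-q_i=\kappa_j^{-1}\sum_{I'}(F_{I'+i}-F_{I'+k})=(1+o(1))\,q\,\big(a_i-a_k+O(p_i+p_k)\big).
\]
Since $\sum q_i=t-j$ and $a_i-a_k=o(1)$, it follows that
\begin{align*}
\sum_ia_iq_i&=a(t-j)-\frac1t\sum_{i<k}(a_i-a_k)(q_k-q_i)\\
&=a(t-j)-(1+o(1))q\sum_i(a_i-a)^2+o\Big(q\sum_ip_i\Big).
\end{align*}
So the claim holds with $E=\sum_i\big((a_i-a)^2+p_i\big)/(t(t-1))$, and Theorem \ref{th1} is proved.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th2}.}
Suppose that, for some fixed $c<1-1/e$, there is a sequence of graphs satisfying the hypotheses with $r\to\infty$ and $J\leq c/r$. By Lemma \ref{tur} and \eqref{basic}, we have $\kappa_r\geq1-o(1)$ and $(r+1)\kappa_{r+1}\leq c$.

Fix $L$ with $c+e^{1-L}<1-1/e$, and let $W=\{v:d(v)<r-L\}$. Put $\tau=(\log r)^{-2}$, and let $\mathcal R$ be the family of $r$-cliques $R$ with $d(R)\leq\tau$.

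Given a partition $V=V_0\cup V_1\cup\dots\cup V_r$, call an edge \emph{inner} if it lies within some $V_i$ with $i\geq1$. Call a non-adjacent pair \emph{missing} if it joins two different classes among $V_1,\dots,V_r$. The \emph{defect} of the partition is
\[
\wt{V_0}+\sum_{i=1}^r(\wt{V_i}-1)^2+\wt{\{\text{missing pairs}\}}.
\]
This time we need four claims.

\claim{4}{$\wt{\mathcal R}\geq1-(r+1)\kappa_{r+1}-o(1)$. In particular, $\wt{\mathcal R}\geq1-c-o(1)>1/3$.}

\claim{5}{There is a partition of defect $O(1)$ whose inner edges have weight $o(1)$. If $\wt{\mathcal R}\geq1-o(1)$, there is a partition of defect $o(1)$.}

\claim{6}{$\kappa_{r+1}(V\setminus W)=o(1/r)$.}

\claim{7}{If there is a partition of defect $o(1)$, then $G$ is $r$-partite.}\medskip

Assume these for the moment. Let $W'\subseteq W$ have weight $x\leq2$. Apply Lemma \ref{greedy} in $G-W'$ with $p=r$, and in $G[\Gamma(v)]$ with $p=r-1$ for each $v\in W'$. Since $r^{2\tau}=1+o(1)$, we get
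\begin{equation}\label{Rx}
\wt{\mathcal R}\leq e^{-x}+xe^{1-L}+o(1).
\end{equation}
If $\wt W>1$, we could take $x=1+o(1)$, contradicting Claim 4. So we may take $x=\wt W\leq1$. By Claim 6 and \eqref{basic}, $(r+1)\kappa_{r+1}\leq cx+o(1)$. Claim 4, inequality \eqref{Rx} and the convexity of $e^{-x}$ now give
\[
1-o(1)\leq e^{-x}+(c+e^{1-L})x\leq1-\Big(1-\frac1e-c-e^{1-L}\Big)x.
\]
Hence $x=o(1)$, and so $\wt{\mathcal R}\geq1-o(1)$ by Claim 4. By Claims 5 and 7, $G$ is $r$-partite, which contradicts Fact \ref{zyk}. We turn to the claims.\medskip

\begin{proof}[Proof of Claim 4]
For every fixed $M$, the $(r+1)$-cliques $K$ satisfy
\begin{equation}\label{Delta}
h^{r+1}\sum_{K:\,d(K)\leq M}\Delta(K)=O\Big(\frac{\log r}r\Big).
\end{equation}
Indeed, those with $\Delta(K)\leq(16M+8)\log r$ contribute $O(\kappa_{r+1}\log r)$. The others satisfy $\Delta(K)\leq8e^{\Delta(K)/8}\leq8r^{-2M-1}e^{\Delta(K)/4}$, so they contribute $O(1/r)$ by Lemma \ref{greedy}.

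For $v\in K$ we have $d(K-v)=b_v(K)+d(K)$. If this is at most $1-\tau$, then $d(K)\leq1$ and $v$ contributes at least $\tau^2$ to $\Delta(K)$. So by \eqref{Delta}, the $r$-cliques $R$ satisfy
\[
h^r\sum_{R:\,d(R)\leq1-\tau}d(R)=O\Big(\frac{\log r}{\tau^2r}\Big)=o(\tau).
\]
Thus those with $\tau<d(R)\leq1-\tau$ have weight $o(1)$. Since $h^r\sum_Rd(R)=(r+1)\kappa_{r+1}$, those with $d(R)>1-\tau$ have weight at most $(r+1)\kappa_{r+1}/(1-\tau)$.
\end{proof}

\begin{proof}[Proof of Claim 5]
Let $\mathcal R^+$ be the family of $r$-cliques with $d(R)\leq2\tau$. By Lemma \ref{greedy},
\[
\beta:=h^r\sum_{R\in\mathcal R^+}(e^{\Delta(R)/4}-1)\leq1-\wt{\mathcal R}+o(1)<1.
\]
By Markov's inequality, the family $\mathcal R_0=\{R\in\mathcal R:\Delta(R)\leq24\beta\}$ has weight at least $1/6$. Note that always $b_v(R)\leq2+\Delta(R)$.

For $R\in\mathcal R_0$ and $v\in R$, let $Y'_v(R)$ consist of those vertices of $Y_v(R)$ whose neighbours in $Y_v(R)$ have weight at most $\tau$. Let $\iota(R)$ be the total weight of the edges inside the sets $Y_v(R)$. Let $\mu(R)$ be the weight of the non-adjacent pairs joining different sets $Y'_v(R)$. We bound both on average.

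If $uw$ is an edge in $Y_v(R)$, then $K=R-v+u+w$ is an $(r+1)$-clique with $d(K)\leq d(R-v)\leq27$. The non-neighbours of $v$ in $K$ are exactly $u$ and $w$. So $v\in Z(K)$, and the pair $(K,v)$ determines $R$ and $uw$. By \eqref{Delta},
\[
h^r\sum_{R\in\mathcal R_0}\iota(R)=O\Big(\frac{\log r}{r}\Big).
\]

Next, let $w\in Y'_u(R)$ and $z\in Y'_v(R)$ be non-adjacent, where $u\neq v$, and put $R'=R-u+w$. Since $\Gamma(R')\subseteq\Gamma(R)\cup(Y_u(R)\cap\Gamma(w))$, we have $R'\in\mathcal R^+$. The non-neighbours of $z$ in $R'$ are exactly $v$ and $w$, and $u\in Y_w(R')$. Choosing $R'$, $z$, $w$ and $u$ in this order, we get
\[
h^r\sum_{R\in\mathcal R_0}\mu(R)\leq2h^r\sum_{R'\in\mathcal R^+}\Delta(R')(2+\Delta(R'))=O(\beta).
\]

By Markov's inequality, some $R\in\mathcal R_0$ has both $\iota(R)=O((\log r)/r)$ and $\mu(R)=O(\beta)$. Take its sets $Y'_v(R)$ as $V_1,\dots,V_r$. In passing from the sets $Y_v$ to the sets $Y'_v$ we lose total weight at most $2\iota(R)/\tau=o(1)$. Also $\sum(b_v-1)^2\leq25\Delta(R)$. So the defect is $O(\beta)+o(1)$, and both assertions follow.
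\end{proof}

\begin{proof}[Proof of Claim 6]
Take the first partition of Claim 5. For $i\geq1$, put $y_i(v)=\wt{V_i\setminus\Gamma(v)}$ if $v\notin V_i$, and $y_i(v)=0$ if $v\in V_i$. Let
\[
\xi_i=h\sum_{v\notin W\cap V_0}y_i(v).
\]
The sum $\sum\xi_i$ is at most $L\wt{V_0}$ plus twice the weight of the missing pairs. So it is bounded by a constant $M$.

Fix $0<\delta<1/64$. All but boundedly many indices satisfy $\xi_i\leq\delta^3$ and $|\wt{V_i}-1|\leq\delta$. Choose a set $I$ of exactly $r+1-k$ such indices, where $k\geq3$ is a constant depending on $\delta$. From now on, implied constants may depend on $\delta$.

Say that $v$ \emph{occupies} $i\in I$ if $v\in V_i$ or $\wt{\Gamma(v)\cap V_i}\leq\delta$. Let $X$ be the set of vertices outside $W$ that occupy no index. Then $\wt X=O(1)$. For a pair $uv$, put $g(uv)=\sum_{i\in I}y_i(u)y_i(v)$. For a set $Q$, let $g(Q)$ be the sum of $g$ over the pairs in $Q$.

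Discard the $(r+1)$-cliques $K\subseteq V\setminus W$ of the following three kinds.

(a) $K$ contains an inner edge. These cliques have weight $o(J)$.

(b) $K$ contains an edge $vw$, where $w\in V_i$ and $v\notin V_i$ occupies $i$. Here $y_i(v)\geq1/2$, so these edges have weight at most $\sum2\xi_i\delta$. The cliques therefore have weight at most $2\delta MJ$.

(c) $g(K)>\delta/8$. We have $h^2g(V\setminus W)\leq\frac12\sum_{i\in I}\xi_i^2\leq\delta^3M/2$, and so $h^{r+1}\sum_Kg(K)\leq\delta^3MJ/2$. Hence these cliques have weight at most $4\delta^2MJ$.

In a remaining clique, no index is occupied twice. So every remaining clique contains a $k$-clique $Q\subseteq X$ with $g(Q)\leq\delta/8$.

Consider now any $k$-clique $Q\subseteq X$ with $g(Q)\leq\delta/4$. For $i\in I$, put
\[
U_i=V_i\cap\Gamma(Q),\qquad\nu=\sum_{v\in Q}y_i(v),\qquad\nu'=\max_{v\in Q}y_i(v).
\]
Then $\nu(\nu-\nu')\leq2g(Q)\leq\delta/2$, so either $\nu\leq2/3$ or $\nu\leq\nu'+3\delta/4$. Also $\nu'<\wt{V_i}-\delta$, since no vertex of $Q$ occupies $i$. In both cases $\wt{U_i}\geq\wt{V_i}-\nu\geq\delta/4$.

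Furthermore, $\sum_{i\in I}\wt{V_i\setminus U_i}\leq kL$. Hence $\sum_{i\in I}(\wt{U_i}-1)$ and $\sum_{i\in I}(\wt{U_i}-1)^2$ are both $O(1)$, and therefore $\prod\wt{U_i}=\Omega(1)$. Lemma \ref{trans}(i) applies to the sets $U_i$, since $p_i\leq16\xi_i/\delta^2\leq1/4$. As $\sum p_i=O(1)$, the cliques with one vertex in each $U_i$ have weight $\Omega(1)$.

Each of these cliques forms an $(r+1)$-clique together with $Q$, and distinct $Q$ give distinct $(r+1)$-cliques. So the $k$-cliques $Q\subseteq X$ with $g(Q)\leq\delta/4$ have weight $O(\kappa_{r+1})=o(1)$.

To apply the removal lemma, consider the boundedly many arrays $(\gamma_{ab})_{1\leq a<b\leq k}$ of nonnegative integer multiples of $\delta/(8k^2)$ with sum at most $\delta/4$. For each array, take $k$ disjoint copies of $X$. Join $u$ in copy $a$ to $v$ in copy $b$ if $uv$ is an edge of $G$ and $g(uv)\leq\gamma_{ab}$. This graph has $O(1/h)$ vertices and $o(h^{-k})$ copies of $K_k$. By Fact \ref{rem}, deleting $o(h^{-2})$ edges destroys all these copies.

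Every $k$-clique $Q\subseteq X$ with $g(Q)\leq\delta/8$ appears in one of these graphs, as we see by rounding up the values of $g$. Hence $G$ has a set of edges of weight $o(1)$ that includes an edge of every such $Q$. The remaining $(r+1)$-cliques thus have weight $o(J)$.

Altogether, $\kappa_{r+1}(V\setminus W)\leq(3\delta M+o(1))J$. Since $\delta$ can be arbitrarily small and $M$ does not depend on it, the claim follows.
\end{proof}

\begin{proof}[Proof of Claim 7]
We follow the pattern of the final steps in \cite{BN11,CFS}, with errors that are uniform in $r$. Move to $V_0$ every vertex $v$ of $V_1\cup\dots\cup V_r$ whose non-neighbours in the other classes $V_j$, $j\geq1$, have weight more than $1/10$. The moved vertices have weight $o(1)$, so the defect is still $o(1)$. In particular, $\prod_{j\geq1}\wt{V_j}=1+o(1)$. For $1\leq i\leq r$, set
\[
a_i(v)=\wt{\Gamma(v)\cap V_i},\qquad\pi_i(v)=\prod_{j\geq1,\,j\neq i}a_j(v),\qquad S_i=\{v:\pi_i(v)\geq2/3\}.
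\]
Then $V_i\subseteq S_i$. The transversals of the classes $V_j$, $j\neq0,i$, have weight $1+o(1)$, and those that are not cliques have weight $o(1)$. So any $u,v\in S_i$ satisfy $\kappa_{r-1}(\Gamma(uv))\geq1/3-o(1)>J$. Hence $S_i$ is independent.

Let $U=V\setminus\bigcup S_i\subseteq V_0$. We show that every $v\in U$ has $\kappa_{r-1}(\Gamma(v))\leq0.8$. Lemma \ref{lin}, with $p=s=r-2$ and $m=r$, gives $\kappa_{r-2}(\Gamma(vw))\leq e^2+rJ<9$ for every edge $vw$. So the $(r-1)$-cliques in $\Gamma(v)$ that meet $V_0$ have weight $o(1)$.

If $a_i(v)<1/100$ for some $i$, then
\[
\kappa_{r-1}(\Gamma(v))\leq\pi_i(v)+0.09+o(1)<0.8.
\]
Otherwise, by the union bound, all but a proportion $o(1)$ of the transversals of $\Gamma(v)\cap V_1,\dots,\Gamma(v)\cap V_r$ are cliques. Sorting them by their vertex in $V_i$, we get $(1-o(1))a_i(v)\pi_i(v)\leq a_i(v)J$ for every $i$. Thus
\[
\kappa_{r-1}(\Gamma(v))\leq\sum_i\pi_i(v)+o(1)\leq c+o(1)<0.8.
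\]

As $G-U$ is $r$-partite, Fact \ref{zyk} now gives $T(n)\leq\kappa_r\leq T(n-|U|)+0.8\wt U$. On the other hand, $T(n)-T(n-|U|)=(1+o(1))\wt U$ by Lemma \ref{tur}. So $U$ is empty, and Theorem \ref{th2} is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By Fact \ref{bol}(ii), we may take $s=r$. Put $\eta=1/(2r+2)$, and choose $U\subseteq V$ maximizing $\kappa_r(U)-(1-\eta)T(|U|)$. Write $|U|=m=\mu n$. Comparing $U$ with $V$, we get
\[
\kappa_r(U)\geq(1-\eta)T(m)+\eta T(n).
\]
So either $U=V$ or $\kappa_r(U)>T(m)$. In both cases $U$ contains an $(r+1)$-clique $K$, by Fact \ref{zyk}.

We have $T(n)\geq1-rh$ and $T(m)\geq\mu^r-rh$. Lemma \ref{lin} and \eqref{basic} give $\kappa_r(U)\leq\mu^r+(r-1)J$. Therefore
\begin{equation}\label{e1}
1-\mu^r\leq2r^2J+2r(r+1)h.
\end{equation}
Comparing $U$ with $U-v$, we see that every $v\in U$ satisfies
\[
\kappa_{r-1}(\Gamma(v)\cap U)\geq(1-\eta)(\mu^{r-1}-rh).
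\]
Sum this over $v\in K$. An $(r-1)$-clique counted $i$ times lies in the common neighbourhoods of $\binom i2$ edges of $K$, and $i\leq1+\binom i2$. Using Lemma \ref{lin} and \eqref{basic} again, we obtain
\begin{align*}
\Big(r+\frac12\Big)(\mu^{r-1}-rh)&\leq\kappa_{r-1}(U)+\binom{r+1}2J\\
&\leq r\mu^{r-1}+\bigg(\frac{r+1}r\binom{r-1}2+\binom{r+1}2\bigg)J\leq r\mu^{r-1}+r^2J.
\end{align*}
Thus $\mu^r\leq\mu^{r-1}\leq2r^2J+2r(r+1)h$. Adding \eqref{e1} and using $h<r^{-7}$, we get $1<4r^2J+1/5$. So $J>1/(5r^2)$, as required.
\end{proof}

The exact values of $c_{r,s}$ for $r\geq3$ remain unknown, and so do the asymptotics for $s=2$. In the latter case, consider the graph on $[r+1]\times[r^2]$ in which two vertices are adjacent when they differ in both coordinates. Its balanced blow-ups have exactly as many edges as $T_r(n)$, and they show that
\[
c_{r,2}\leq\frac1{(r+1)^{r-1}}\prod_{j=2}^r\Big(1-\frac j{r^2}\Big)=\frac{e^{-3/2}+o(1)}{r^{r-1}}.
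\]
For $r=2$ this is the correct value $1/6$. Does $r^{r-1}c_{r,2}$ tend to $e^{-3/2}$?

\end{document}
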